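# Global Dynamics and Tracking in Continuous Attractor Neural Networks of Any Dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the long-time dynamics of the continuous attractor neural network (CANN) with Gaussian couplings and divisive inhibition, in any dimension and without a perturbation expansion. With a static stimulus of any strength, or with none, every square-integrable initial state converges to a single Gaussian bump or to silence. The distortions vanish exponentially, at every rate below that of the slowest linear mode. When the stimulus follows an arbitrary bounded path, the bump position becomes an average of the past stimulus positions, with positive and exponentially fading weights. The key is that the lowering operator of the quantum harmonic oscillator commutes with the nonlinear dynamics up to a positive linear evolution. We also obtain a sharp threshold for sustained activity, and exact results on the reaction time and the distortion modes after a stimulus jump of any size.

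## 1. Introduction

Continuous attractor neural networks represent a continuous quantity, such as an orientation, a head direction or a place, by the position of a localized bump of activity [1–4]. Their use rests on two expectations. A disordered pattern of activity should settle into one clean bump, whose position can be read out [5, 6]. The bump should then follow the stimulus. Both expectations concern states far from equilibrium, and neither follows from the stability of the bump.

Translational invariance and a balance of excitation and inhibition do not guarantee this behavior. Planar neural fields can support rings and multiple spots, and their bumps can split [7]. Even under global inhibition, one has to exclude persistent oscillations, coexisting bumps, and activity that drifts away to infinity.

The standard solvable CANN is the one analyzed by Fung, Wong and Wu in one [8] and two [9] dimensions. They found the spectrum of the dynamics linearized about the Gaussian bump. They then computed reaction times and distortion amplitudes by expanding in oscillator wave functions, and tested the truncated expansion against simulations. The model and its extensions have since been widely studied [10–13], by linearization, by projection onto a few modes, or by simulation. Rigorous stability results exist for a different, finite normalization circuit [14]. We know of no earlier theorem on the global dynamics of the model of [8, 9].

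In this study we give such a theory. We prove convergence from every initial state (Theorem 1), a tracking law for every bounded stimulus path (Theorem 2), and a sharp threshold between silence and sustained activity (Theorem 3). We then return to the abrupt stimulus change considered in [9] (Theorem 4). No parameter is assumed small.

Several ideas from other fields are related to our method. The stationary equation is the Euler–Lagrange equation of a Gaussian-kernel inequality, whose maximizers are Gaussian by Lieb's theorem [15]. The logarithmic derivative used below has the form of Tweedie's formula [16], and uniform bounds on such derivatives give contraction in Fisher's infinitesimal model [17]. Section 3.4 adapts the proof of Harris' theorem by Hairer and Mattingly [18]; see [19] for a non-conservative version. We prove the estimates that we need directly.

## 2. The Model

The neurons are labelled by $x\in\mathbb R^d$. For $d=2$ the following equations are those of [9]:

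$$
\tau\partial_tU=I^{\rm ext}+\rho\int J(x-x')\,r(x',t)\,dx'-U,\qquad r=\frac{U^2}{1+k\rho\int U^2dx'},
$$

with $J(x)=A(2\pi a^2)^{-d/2}e^{-|x|^2/2a^2}$. As in [8, 9], the stimulus is proportional to $e^{-|x-z_0(t)|^2/4a^2}$.

We measure length in units of $a$ and time in units of $\tau$, and put $u=2^{-d/2}\rho AU$. Define

$$
g_z(x)=e^{-|x-z|^2/4},\qquad g=g_0,\qquad G(x)=\pi^{-d/2}e^{-|x|^2/2},
$$

so that $G*g_z^2=g_z$. The dynamics becomes

$$
\partial_tu=-u+c(t)\,G*u^2+I,\qquad c(t)=\frac1{1+\kappa\|u\|_2^2/\|g\|_2^2},\qquad I=\beta(t)\,g_{z_0(t)}, \tag{1}
$$

where $\kappa=k(8\pi a^2)^{d/2}/(\rho A^2)>0$. The initial state $\varphi=u(\cdot,0)$ is any real function in $L^2$. It may change sign and may decay arbitrarily slowly. The right-hand side of (1) is Lipschitz on bounded sets of $L^2$, and its recurrent term is uniformly bounded in $L^2$. Hence there is a unique solution, which is global and bounded.

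We assume that either $\beta\equiv0$, or $\beta$ and $z_0$ are piecewise continuous with

$$
0<\beta_-\le\beta(t)\le\beta_+,\qquad |z_0(t)|\le Z. \tag{2}
$$

For a static stimulus, $p\,g_{z_0}$ is stationary exactly when

$$
p=\beta+\frac{p^2}{1+\kappa p^2}. \tag{3}
$$

For $\beta=0$ the roots are $0$ and, if $\kappa\le1/4$, $p_\pm=(1\pm\sqrt{1-4\kappa})/2\kappa$. In the notation of [9], $4\kappa=k/k_c$ and $\beta=\alpha p_+$.

We measure the distortion about a point $z$ by

$$
\mathcal E_z(t)=\min_{p\in\mathbb R}\|u(t)-p\,g_z\|_2 .
$$

If $b_{l,j}$ are the amplitudes of $u$ in the polar oscillator basis of [9] centred at $z$, then $\mathcal E_z^2=\sum_{l\ge1}\sum_j|b_{l,j}|^2$. Thus $\mathcal E_z$ controls all modes other than the height at once.

Below, $\langle x\rangle=1+|x|$, $\|h\|_*=\sup|h|/\langle x\rangle$, and $B_R$ is the ball of radius $R$ about the origin. Constants $C$ depend only on $d,\kappa,\beta_\pm,Z$. Constants $C_0$, and those implied by $O(\cdot)$, may also depend on the solution. All may change from line to line.

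## 3. Solution to the Model

**Theorem 1 (global convergence).** *Let $\beta\ge0$ and $z_0$ be constant. For every $\varphi\in L^2(\mathbb R^d)$, the state $u(t)$ converges in $L^2$ to $p\,g_z$, for some root $p$ of (3) and some $z\in\mathbb R^d$. Moreover:*

1. *If $\beta>0$, then $z=z_0$, and $\mathcal E_z(t)=O(e^{-\gamma t})$ for every $\gamma<\beta/p$.*
2. *If $\beta=0$ and $p>0$, then $\mathcal E_z(t)=O(e^{-\gamma t})$ for every $\gamma<1/2$.*
3. *If $p=0$, then $\|u(t)\|_2=O(e^{-t})$.*

In particular, under a static stimulus or none, the network has no stationary rings or multiple bumps in $L^2$, and no periodic or travelling states in $L^2$.

**Theorem 2 (tracking along any bounded path).** *Assume (2). There are $C,\gamma>0$, independent of the initial state and of the path, such that for every $\varphi\in L^2$,*

$$
\mathcal E_{z_0(t)}(t)\le C\int_0^te^{-\gamma(t-s)}|z_0(s)-z_0(t)|\,ds+C_0e^{-\gamma t}. \tag{4}
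$$

*If also $\langle x\rangle\varphi\in L^1\cap L^2$, there is a time $t_*$ such that for large $t$ the centre of mass $z(t)=\int xu\,dx/\int u\,dx$ satisfies*

$$
z(t)=\int_{t_*}^t\pi_t(s)\,z_0(s)\,ds+O(e^{-\gamma t}). \tag{5}
$$

*Here $\pi_t$ is a probability density on $[t_*,t]$ with $C^{-1}e^{-(t-s)}\le\pi_t(s)\le Ce^{-\gamma(t-s)}$.*

Thus, after a transient, a stimulus moving at speed at most $v$ produces a lag and a distortion of at most $Cv$.

### 3.1. Using the Lowering Operator

Let $D_z=2\nabla+x-z$ and $D=D_0$. The components of $D_z/2$ are the lowering operators of the oscillator basis centred at $z$, and $D_zg_y=(y-z)g_y$.

Since $xG=-\nabla G$, we have $x(G*f)=G*(xf)-\nabla G*f$. Therefore

$$
D(G*f)=G*(xf)+\nabla G*f. \tag{6}
$$

Taking $f=V^2$, with $V$ and $\nabla V$ bounded, gives the identity on which the analysis rests:

$$
D_z\,(G*V^2)=G*(V\,D_zV). \tag{7}
$$

An ordinary derivative would produce $2V$ on the right, and the resulting linear equation can be unstable. In (7) the coefficient is $V$, so $D_zV$ obeys the same linear equation as $V$ itself.

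To exploit this for general initial states, write

$$
u=e^{-t}\varphi+V,\qquad V=G*\nu,\qquad \nu(t)=\int_0^te^{-(t-s)}\big[c\,u^2+\beta g_{z_0}^2\big](s)\,ds .
$$

We have $\nu\ge0$, and the divisive inhibition gives $\|\nu\|_1\le C$. Hence

$$
V\ge0,\qquad \|V\|_1+\|V\|_\infty+\|\nabla V\|_\infty\le C,\qquad C_0^{-1}\le c\le1. \tag{8}
$$

Put $f=u^2-V^2=2e^{-t}\varphi V+e^{-2t}\varphi^2$ and $F=c\,G*f$. Since $\|f\|_1\le C_0e^{-t}$,

$$
\|F\|_1+\|F\|_\infty+\|DF\|_*\le C_0e^{-t}. \tag{9}
$$

Regarding $c$ and $V$ as given, define the linear operator

$$
Lh=\partial_th+h-c\,G*(Vh).
$$

Equations (1) and (7) become

$$
LV=I+F,\qquad L(D_zV)=(z_0-z)\,I+D_zF, \tag{10}
$$

and both $V$ and $D_zV$ vanish at $t=0$.

The map $h\mapsto c\,G*(Vh)$ is positive, and is bounded in both $\|\cdot\|_\infty$ and $\|\cdot\|_*$. The propagator $\Phi$ of $L$ is obtained by iterating

$$
\Phi(t,s)h=e^{-(t-s)}h+\int_s^te^{-(t-t')}c(t')\,G*\big[V(t')\,\Phi(t',s)h\big]\,dt'. \tag{11}
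$$

It is positive, and its norm in either space is at most $e^{C(t-s)}$. Positivity gives a comparison principle: if $|Lh|\le LH$ for $t\ge s$ and $|h(s)|\le H(s)$, then $|h|\le H$ for $t\ge s$.

**Lemma 1.** *(a) There is $\theta>0$, depending only on the parameters, such that for $\omega=1$ and for $\omega=\langle x\rangle$,*

$$
L\omega\ge\tfrac34\,\omega-C\,\omega\,\mathbf 1_{\{V\ge\theta\}} .
$$

*(b) Given $\varepsilon,R>0$, there is $m>0$ such that $V(y,t)\ge\varepsilon$ implies $V(x,t)\ge m$ for $|x-y|\le R$.*

*Proof.* For every $\delta>0$, a continuous function that vanishes at infinity is bounded by $\delta+C_\delta G$.

Apply this to $G_1*G$, where $G_1=\langle x\rangle G$, and convolve with $\nu$. This gives $G_1*V\le\frac18+CV$. So $G_1*V\le\frac14$ where $V<\theta$, for a suitable $\theta$, and $G_1*V\le C$ everywhere. Since $\langle y\rangle\le\langle x\rangle\langle x-y\rangle$, we have $G*(V\omega)\le\omega\,(G_1*V)$, and (a) follows.

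Applying the same remark to $\sup_{|e|\le R}G(\cdot+e)$ gives $V(y,t)\le\varepsilon/2+C_{\varepsilon,R}V(x,t)$ for $|x-y|\le R$. This is (b). ∎

The next lemma converts bounds on $D_zV$ into bounds on the distortion.

**Lemma 2.** *For $|z|\le R$,*

$$
\mathcal E_z(t)\le C_R\int_0^te^{-(t-s)}\Big[\|D_zV(s)\|_*+\beta(s)|z_0(s)-z|\Big]ds+C_0(1+t)e^{-t}.
$$

*Proof.* We have $\nabla(V/g_z)=D_zV/(2g_z)$. Integrating along the ray from $z$ to $x$, with $\ell=|x-z|$, gives

$$
|V(x)-V(z)g_z(x)|\le\tfrac12\|D_zV\|_*\,e^{-\ell^2/4}\int_0^\ell(1+R+s)e^{s^2/4}ds\le C_R\|D_zV\|_* .
$$

By (8), it follows that $\|V^2-V(z)^2g_z^2\|_1\le C_R\|D_zV\|_*$. So $c\,G*V^2$ lies within $C_R\|D_zV\|_*$ of the line $\mathbb Rg_z$ in $L^2$. The input $I$ lies within $C\beta|z_0-z|$ of that line. Now use (9) and

$$
u(t)=e^{-t}\varphi+\int_0^te^{-(t-s)}\big(c\,G*V^2+I+F\big)\,ds. \qquad ∎
$$

### 3.2. Confinement of the Activity

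We first show that no activity escapes to infinity, whatever the tails of the initial state.

**Lemma 3.** $V(x,t)\le C_0\big(\langle x\rangle^{-1}+e^{-t/2}\big)$.

*Proof. Step 1: the active region grows at most linearly.* Let $\varepsilon=\min\{\theta/2,\,1/(2\|G\|_1)\}$ and $\chi=(V-\varepsilon)_+$. Then $V^2\le\varepsilon^2+C\chi$, and so $c\,G*V^2\le\varepsilon/2+C\,G*\chi$.

Also $|F|\le G*(C|\varphi|+\varphi^2)$, which is a fixed bounded function vanishing at infinity. Hence $I+F\le\varepsilon/2+C_0e^{-|x|}$. The integrated equation for $V$ now gives

$$
\chi(t)\le\int_0^t\big(C\,G*\chi(s)+C_0e^{-|x|}\big)\,ds .
$$

Since $\chi$ is bounded and $G*e^{-|x|}\le Ce^{-|x|}$, iteration yields $\chi\le C_0e^{Ct-|x|}$. Thus $\langle x\rangle\le C_0(1+t)$ wherever $V\ge\theta$.

*Step 2: a supersolution.* By Step 1 and Lemma 1(a), there is a constant $K_1$ with

$$
L\big(e^{-t/2}\langle x\rangle\big)\ge e^{-t/2}\big[\tfrac14\langle x\rangle-K_1(1+t)V\big].
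$$

Let $\Lambda(t)=1+K_1\int_0^t(1+s)e^{-s/2}ds$, which is bounded, and set $H=\Lambda V+e^{-t/2}\langle x\rangle$. By (9) and (10), for all $t$ beyond some $t_1$,

$$
LH\ge I-C_0e^{-t}+\tfrac14e^{-t/2}\langle x\rangle\ge I+\tfrac18e^{-t/2}\langle x\rangle .
$$

On the other hand $|L(DV)|\le ZI+C_0e^{-t}\langle x\rangle$, and $|DV(t_1)|\le C\langle x\rangle$. Comparison gives $|DV|\le C_0H$ for $t\ge t_1$. Hence

$$
|x|V\le|DV|+2|\nabla V|\le C_0\big(1+e^{-t/2}\langle x\rangle\big).
$$

Together with (8), this proves the lemma. ∎

### 3.3. Dynamics with a Stimulus

*Proof of Theorem 2.* By Lemma 3, there is $R$ such that $\{V\ge\theta\}\subset\{\langle x\rangle\le R\}$ for large $t$. On this ball, (2) bounds $I$ below by a positive constant.

Choose $\varepsilon\in(0,1]$, depending only on $R$ and the parameters, such that $\varepsilon CR\le I$ on the ball, with $C$ from Lemma 1(a). For either weight $\omega$, the function $H=V+\varepsilon\omega$ then satisfies

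$$
\varepsilon\omega\le H\le C\omega,\qquad LH\ge F+\tfrac34\varepsilon\omega\ge\tfrac12\varepsilon\omega
$$

for $t$ beyond some $t_*$. So $L(e^{-\gamma t}H)\ge0$ for some $\gamma=\gamma(R)\in(0,\frac12)$, and comparison gives

$$
\Phi(t,s)\,\omega\le C_R\,e^{-\gamma(t-s)}\omega\qquad(t\ge s\ge t_*). \tag{12}
$$

The same bound holds for all $t\ge s\ge0$ with $C_0$ in place of $C_R$. Solving (10) and using (9), we obtain, in the norm $\|\cdot\|_*$ and uniformly for $|z|\le Z$,

$$
\begin{aligned}
V(t)&=\int_{t_*}^t\Phi(t,s)I(s)\,ds+O(e^{-\gamma t}),\\
D_zV(t)&=\int_{t_*}^t\big(z_0(s)-z\big)\,\Phi(t,s)I(s)\,ds+O(e^{-\gamma t}).
\end{aligned} \tag{13}
$$

We next remove the dependence of $R$ on the solution. Since $\Phi I\ge0$, (13) gives $|DV|\le ZV+C_0e^{-\gamma t}\langle x\rangle$. By (8),

$$
\langle x\rangle V\le C+C_0e^{-\gamma t}\langle x\rangle .
$$

For large $t$, the set $\{V\ge\theta\}$ therefore lies in $\{\langle x\rangle\le2C/\theta\}$. Repeating the argument with this radius, we obtain (12) and (13) with $C_R=C$ and $\gamma$ depending only on the parameters. In particular,

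$$
\|D_zV(t)\|_*\le C\int_0^te^{-\gamma(t-s)}|z_0(s)-z|\,ds+C_0e^{-\gamma t}.
$$

Inserting this in Lemma 2, and then choosing $z=z_0(t)$, proves (4).

For the centre of mass, combine (11) with (8) and with (12) for $\omega=1$. This gives

$$
\|\Phi(t,s)h\|_1\le Ce^{-\gamma(t-s)}\big(\|h\|_1+\|h\|_\infty\big)
$$

for $s\ge t_*$, and the same with $C_0$ for $s<t_*$.

If $\langle x\rangle\varphi\in L^1\cap L^2$, then $\|\langle x\rangle f\|_1=O(e^{-t})$. By (6), $DF=O(e^{-t})$ in $L^1\cap L^\infty$. Thus (13) also holds in $L^1$. Since $\nabla V\in L^1$, we have $\int DV\,dx=\int xV\,dx$. Integrating (13) over $x$, with $z=0$, gives (5) with

$$
\pi_t(s)=\frac{\|\Phi(t,s)I(s)\|_1}{\int_{t_*}^t\|\Phi(t,s')I(s')\|_1\,ds'} .
$$

The bounds on $\pi_t$, for $t\ge t_*+1$, follow from the $L^1$ estimate above and from $\Phi(t,s)I\ge e^{-(t-s)}I$. ∎

### 3.4. Dynamics without a Stimulus

When $\beta=0$ the propagator need not decay. We show instead that it forces $DV$ to become proportional to $V$.

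**Lemma 4.** *Let $\beta\equiv0$. Either $\|u(t)\|_2=O(e^{-t})$, or there are $z\in\mathbb R^d$ and $\gamma_0>0$ with $\|D_zV(t)\|_*=O(e^{-\gamma_0t})$.*

*Proof.* Equation (1) gives

$$
\frac d{dt}\|u\|_2\le-\|u\|_2+\|G\|_2\|u\|_2^2. \tag{14}
$$

If $\liminf\|V(t)\|_\infty=0$, then $\liminf\|u(t)\|_2=0$ by (8), and (14) gives the first alternative.

Otherwise $\|V(t)\|_\infty$ stays bounded away from zero. By Lemma 3, the maximum is attained in a fixed ball for large $t$. By Lemma 1(b), $V$ is then bounded below on each ball by a positive constant, uniformly for large $t$.

Let $\Phi_n=\Phi(n+1,n)$ and $V_n=V(n)$, and let $h_n$ be a fixed component of $DV(n)$. For large $n$ we have three estimates:

$$
|V_{n+1}-\Phi_nV_n|+|h_{n+1}-\Phi_nh_n|\le C_0e^{-n}\langle x\rangle, \tag{15}
$$

$$
\Phi_n\langle x\rangle\le\tfrac34\langle x\rangle+K_0V_{n+1}, \tag{16}
$$

$$
\Phi_nh\ge m_R\,\mathbf 1_{B_R}\int_{B_1}h\,dx\qquad(h\ge0). \tag{17}
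$$

Here $K_0>0$ and $m_R>0$ do not depend on $n$, and $R$ is arbitrary.

- Estimate (15) follows from (9) and (10).
- For (16), use Lemma 3 in (11) to get $\Phi_n\langle x\rangle\le(e^{-1}+C_0e^{-n/2})\langle x\rangle+C_0$. The lower bound for $V$ on the ball of radius $4C_0$ gives $C_0\le\frac14\langle x\rangle+K_0V_{n+1}$.
- For (17), insert $\Phi(t',n)h\ge e^{-(t'-n)}h$ in (11), and use the lower bounds on $c$ and on $V$ in $B_1$.

Fix $K=8K_0$ and $\varepsilon=1/(4K)$. By Lemma 3, we can choose $R$ so that $V\le\varepsilon$ outside $B_R$ for large $t$. We construct numbers $\zeta_n\in\mathbb R$ and $\delta_n,\eta_n\ge0$ such that

$$
|h_n-\zeta_nV_n|\le\delta_nV_n+\eta_n\langle x\rangle. \tag{18}
$$

At a large initial index we take $\zeta_n=\delta_n=0$ and $\eta_n=C$.

Given (18), the two functions

$$
h^\pm=\delta_nV_n+\eta_n\langle x\rangle\pm(h_n-\zeta_nV_n)
$$

are nonnegative, and their sum is at least $2\delta_nV_n$. So one of them has integral at least $\delta_n\int_{B_1}V_n$ over $B_1$. Suppose it is $h^+$; the other case is symmetric. Since $V_{n+1}-\varepsilon\le C\,\mathbf 1_{B_R}$, (17) provides $\sigma\in(0,\frac12)$, independent of $n$, with

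$$
\Phi_nh^+\ge2\sigma\delta_n(V_{n+1}-\varepsilon),\qquad \Phi_nh^-\ge0 .
$$

By (15) and (16), these two inequalities give (18) at step $n+1$, with

$$
\zeta_{n+1}=\zeta_n+\sigma\delta_n,\qquad \delta_{n+1}=(1-\sigma)\delta_n+K_0\eta_n,
$$

$$
\eta_{n+1}=\tfrac34\eta_n+2\sigma\varepsilon\delta_n+C_0e^{-n}(1+|\zeta_n|+\delta_n).
$$

Put $M_n=\delta_n+K\eta_n$ and $q=\max\{1-\sigma/2,\,7/8\}<1$. Our choices of $K$ and $\varepsilon$ give

$$
M_{n+1}\le qM_n+C_0e^{-n}(1+|\zeta_n|+M_n),\qquad|\zeta_{n+1}-\zeta_n|\le M_n .
$$

The quantity $S_n=1+|\zeta_n|+M_n/(1-q)$ satisfies $S_{n+1}\le(1+C_0e^{-n})S_n$, so it is bounded. Since $q>e^{-1}$, it follows that $M_n=O(q^n)$, and that $\zeta_n$ converges at the same rate.

Let $z$ be the vector of these limits for the $d$ components. Then (18) gives $\|D_zV(n)\|_*=O(q^n)$. Equation (10) extends this to the intermediate times. ∎

### 3.5. Convergence and Its Rate

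*Proof of Theorem 1.* By Theorem 2 for $\beta>0$, and by Lemmas 2 and 4 for $\beta=0$, there is $z$ with $\mathcal E_z(t)\to0$. We can take $z=z_0$ when $\beta>0$.

*The height.* Let $p(t)g_z$ be the orthogonal projection of $u(t)$ onto $\mathbb Rg_z$. Equation (1) leaves this line invariant and is Lipschitz on bounded sets. Therefore

$$
\dot p=-p+\frac{p^2}{1+\kappa p^2}+\beta+O(\mathcal E_z).
$$

The autonomous part has finitely many zeros. At large times, $p(t)$ can cross any other value in one direction only. Being bounded, $p(t)$ thus has a limit $p$, which must be a root of (3). If $p=0$, then $\beta=0$, and (14) gives item 3.

*The rate.* Let $p>0$, and translate so that $z=0$. Since $V\to pg$ in $L^2$ with bounded gradient, the convergence is uniform. By (3),

$$
\|cV-\mu g\|_\infty\to0,\qquad\mu=1-\beta/p\in(0,1].
$$

Let $\mathcal Kh=G*(gh)$ and $w=DV$. By (10),

$$
\partial_tw=(\mu\mathcal K-1)w+Q,\qquad\|Q\|_*\le\epsilon(t)\|w\|_*+C_0e^{-t},\qquad\epsilon(t)\to0 .
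$$

Completing the square shows that

$$
\mathcal K(gv)(x)=g(x)\,\mathbb E\,v\big(x/2+\xi/\sqrt2\big), \tag{19}
$$

where $\xi$ is a standard normal vector. The expectation is Mehler's operator with correlation $1/2$ for the Gaussian weight $g^3$. It is self-adjoint, and has eigenvalue $2^{-l}$ on the Hermite polynomials of degree $l$.

Hence $\|\mathcal K^n-\Pi\|\le2^{-n}$ on $L^2(g\,dx)$, where $\Pi h=g\int g^2h/\int g^3$. The norm of $L^2(g\,dx)$ is at most $C\|\cdot\|_*$, and $\mathcal K$ maps $L^2(g\,dx)$ boundedly into the bounded functions. So $\mathcal K^n=\Pi+O(2^{-n})$ also in the operator norms induced by $\|\cdot\|_*$ and $\|\cdot\|_\infty$. Summing the exponential series gives, in both norms,

$$
e^{t(\mu\mathcal K-1)}=e^{-(1-\mu)t}\,\Pi+O\big(e^{-(1-\mu/2)t}\big). \tag{20}
$$

If $\beta>0$, Gronwall's inequality gives $\|w\|_*=O(e^{-\gamma t})$ for every $\gamma<1-\mu=\beta/p$.

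If $\beta=0$, then $\mu=1$. By Lemma 4, $Y(t)=\|w(t)\|_*=O(e^{-\gamma_0t})$. Thus $\Pi w(t)=-\int_t^\infty\Pi Q\,ds$. Applying (20) to $(1-\Pi)w$, we find for $t\ge T$

$$
Y(t)\le C_0e^{-t/2}+C\sup_{s\ge T}\epsilon(s)\left[\int_T^te^{-(t-s)/2}Y(s)\,ds+\int_t^\infty Y(s)\,ds\right].
$$

Fix $\gamma\in(0,\frac12)$, and decrease $\gamma_0$ if necessary so that $\gamma_0\le\gamma$. For large $T$, the positive linear operator acting on $Y$ has norm at most $1/2$ in both weighted norms $\sup_{t\ge T}e^{\gamma_0t}|Y|$ and $\sup_{t\ge T}e^{\gamma t}|Y|$. Iterating the inequality, the remainder vanishes in the first norm and the series converges in the second. So $Y=O(e^{-\gamma t})$.

Lemma 2 now gives items 1 and 2. ∎

### 3.6. The Threshold for Sustained Activity

Without a stimulus, one can also say which limit is selected.

**Theorem 3.** *Let $\beta=0$, $\kappa<1/4$ and $0\ne\varphi\in L^2$. There is $\lambda_*\in(0,\infty]$ such that the solution with initial state $\lambda\varphi$ converges to*

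- $0$ *if $0<\lambda<\lambda_*$,*
- $p_-g_z$ *if $\lambda=\lambda_*$,*
- $p_+g_z$ *if $\lambda>\lambda_*$.*

*The position $z$ depends on neither $\lambda$ nor $\kappa$.*

*Proof.* Let $W$ solve $\partial_sW=G*W^2$ with $W(0)=\varphi$, on its maximal interval $[0,S)$ in $L^2$. Put $y=\lambda e^{-t}$ and $s(t)=\int_0^tc\,y\,dt'$. Substitution in (1) gives $u(t)=y\,W(s(t))$, and

$$
\frac{dy}{ds}=-1-N(s)y^2,\qquad y(0)=\lambda,\qquad N(s)=\kappa\frac{\|W(s)\|_2^2}{\|g\|_2^2}. \tag{21}
$$

If $s(\infty)<S$, then $u\to0$. Conversely, if $u\to0$, then $\|u\|_2=O(e^{-t})$, so $W$ is bounded on $[0,s(\infty))$. Since $s(\infty)\le\lambda$, this implies $s(\infty)<S$. Thus the activity survives exactly when the solution of (21) stays positive on $[0,S)$.

Solutions of (21) are ordered by $\lambda$, and they cross zero with slope $-1$. So the values of $\lambda$ for which the activity dies form an open interval $(0,\lambda_*)$. It is not empty, since it contains every $\lambda<S$.

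For a surviving solution, Theorem 1 gives $Ny^2\to\kappa p^2$ as $s\to S$, with $p=p_+$ or $p_-$. It also gives $W/\|W\|_2\to g_z/\|g\|_2$. Since $W$ involves neither $\lambda$ nor $\kappa$, neither does $z$.

Two distinct positive solutions $y,\tilde y$ of (21) satisfy

$$
\frac d{ds}\ln\left|1-\frac{\tilde y}{y}\right|=\frac{1-Ny\tilde y}{y}. \tag{22}
$$

Also $\kappa p_-^2<1<\kappa p_+^2$, because $\kappa p_-p_+=1$. If both solutions led to $p_-$, then $\tilde y/y\to1$, while (22) would make $|1-\tilde y/y|$ eventually increasing. So at most one value of $\lambda$ leads to $p_-$.

Finally, suppose that $\lambda_*$ is finite and that its solution $y$ leads to $p_+$. Choose $\delta\in(0,1)$ and $s_1<S$ with $(1-\delta)Ny^2>1$ on $[s_1,S)$. For $\lambda$ slightly below $\lambda_*$, the solution $\tilde y$ satisfies $0<1-\tilde y/y<\delta$ on $[0,s_1]$. By (22), this persists on $[s_1,S)$. Then $\tilde y$ stays positive, contradicting the definition of $\lambda_*$. Hence $\lambda_*$ leads to $p_-$, and all larger values lead to $p_+$. ∎

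## 4. Response to an Abrupt Change of the Stimulus

We now consider the protocol of [9]. The network starts from a bump $\varphi=p_0g$ with $p_0>0$. For $t\ge0$, a stimulus of constant strength $\beta>0$ sits at $z_0=(z_{01},0,\dots,0)$, with $z_{01}>0$. By Theorem 1, $u\to p\,g_{z_0}$ for a root $p$ of (3). The reaction time $T(\Theta)$ is the first time at which $|z(t)-z_0|\le\Theta$.

### 4.1. Reaction Time

**Theorem 4.** *For every stimulus strength and every jump size:*

1. *The state factorizes as $u(x,t)=u_1(x_1,t)\,e^{-(x_2^2+\dots+x_d^2)/4}$, where $u_1$ solves (1) with $d=1$ and the same $\kappa$ and $\beta$.*
2. *The bump never overshoots: $0<z_1(t)<z_{01}$ for all $t>0$.*
3. *$t^{-1}\ln\big(z_{01}-z_1(t)\big)\to-\beta/p$. Consequently $T(\Theta)\sim(p/\beta)\ln(1/\Theta)$ as $\Theta\to0$.*

*Proof.* Here $u=G*(p_0e^{-t}g^2+\nu)$ is positive and obeys the bounds (8). Define $L_u$ like $L$, with $u$ in place of $V$. By (7), $L_uu=I$ and $L_u(D_{z_0}u)=0$.

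Let $h$ solve $L_uh=0$ with $h(0)=\varphi$. Since $D_{z_0}\varphi=-z_0\varphi$, uniqueness and positivity give

$$
D_{z_0}u=-z_0h,\qquad0<h<u\quad(t>0). \tag{23}
$$

The transverse components of (23) read $(2\partial_i+x_i)u=0$ for $i\ge2$. This is the factorization, and substituting it in (1) gives the one-dimensional equation. Integrating (23) over $x$ gives

$$
z_0-z(t)=z_0\,\frac{\|h(t)\|_1}{\|u(t)\|_1},
$$

which proves item 2.

For item 3, note that $\|u\|_1$ is bounded above and below by positive constants, and that $cu\to\mu g$ uniformly. By (20) and Gronwall's inequality, $\|h\|_\infty=O(e^{-\gamma t})$ for every $\gamma<1-\mu$. The analogue of (11) gives the same bound for $\|h\|_1$.

For the lower bound, (19) shows that on $B_R$

$$
G*(g^2\mathbf 1_{B_R})\ge g\;\mathbb P\big(|\xi|\le R/\sqrt2\big).
$$

Given $\mu'\in(0,\mu)$, we can therefore choose $R$ so that $c\,G*(ug\mathbf 1_{B_R})\ge\mu'g\mathbf 1_{B_R}$ for large $t$. Then $e^{-(1-\mu')t}g\mathbf 1_{B_R}$ is a subsolution of $L_u$, and $h$ dominates a positive multiple of it. Letting $\gamma\uparrow1-\mu$ and $\mu'\uparrow\mu$ proves item 3. ∎

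In the original units,

$$
T\sim\frac\tau\alpha\,\frac p{p_+}\,\ln\frac1\Theta .
$$

For weak stimuli and the upper root of (3), $p/p_+=1+\alpha/\sqrt{1-k/k_c}+O(\alpha^2)$. This recovers the logarithmic reaction time and the height correction derived perturbatively in [8]. Theorem 4 gives the exact coefficient at every strength, and shows that the logarithmic law holds after a jump of any size.

### 4.2. Amplitudes of the Distortion Modes

Let $d=2$, and centre the oscillator basis at $z(t)$. By item 1 of Theorem 4, the rectangular amplitudes $a_{n,m}$ of [9] vanish for all $m\ge1$.

The raising operator along $x_1$ is the sum of the two circular raising operators divided by $\sqrt2$. Expanding its $l$th power gives, for $l\ge1$ and $j=-l,-l+2,\dots,l$,

$$
|b_{l,j}(t)|=2^{-l/2}\binom{l}{(l+j)/2}^{1/2}|a_{l,0}(t)| .
$$

In particular, at all times,

$$
|b_{2,0}|=\sqrt2\,|b_{2,\pm2}|,\qquad|b_{3,\pm1}|=\sqrt3\,|b_{3,\pm3}| .
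$$

The elliptical and three-fold modes observed in [9] are thus excited by the jump, but they have no independent dynamics. They are the polar components of a purely longitudinal distortion, however strong the stimulus.

## 5. Conclusion and Discussion

We have shown that the Gaussian bumps, together with the silent state, attract the whole state space of the solvable CANN. This replaces the linear stability and truncated mode equations of [8, 9] by statements that hold for all initial states, all inhibition and stimulus strengths, and all dimensions. It also justifies, for this model, the relaxation to a single bump on which population decoding relies. An earlier $L^2$ input of any shape only changes the initial state, so it does not affect the conclusions.

The mechanism has a simple interpretation. The vector $DV/V=x+2\nabla\ln V$ is the centre of the Gaussian of stationary width that touches $V$ tangentially at $x$. By (10), each of these local centres is a weighted average of earlier local centres and of the stimulus position, up to a decaying remainder. The global inhibition changes the weights but not their signs. Convergence is therefore a process of reaching consensus, and no Lyapunov function is needed.

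The results have limits. They concern the unbounded space used in the analysis of [9], rather than the periodic lattice used in its simulations. The identity (7) needs Gaussian couplings, and (10) needs a stimulus with the width of the bump. Theorem 2 requires a bounded path, so it does not address the maximum trackable speed on an infinite line. The transient constant $C_0$ depends on the initial state, and Theorem 4 gives the reaction time only asymptotically in $\Theta$. For numerical values at a finite threshold, the expansion of [8, 9] remains the practical tool.

Synaptic depression and adaptation add negative feedback, which destroys the positivity used here and can make bumps travel [10, 11]. Finding the parameters for which global convergence survives such feedback is a natural next problem.

## References

[1] Amari S 1977 *Biol. Cybern.* **27** 77

[2] Ben-Yishai R, Lev Bar-Or R and Sompolinsky H 1995 *Proc. Natl. Acad. Sci. USA* **92** 3844

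[3] Zhang K 1996 *J. Neurosci.* **16** 2112

[4] Samsonovich A and McNaughton B L 1997 *J. Neurosci.* **17** 5900

[5] Deneve S, Latham P E and Pouget A 1999 *Nat. Neurosci.* **2** 740

[6] Wu S, Amari S and Nakahara H 2002 *Neural Comput.* **14** 999

[7] Owen M R, Laing C R and Coombes S 2007 *New J. Phys.* **9** 378

[8] Fung C C A, Wong K Y M and Wu S 2010 *Neural Comput.* **22** 752 (arXiv:0808.2341)

[9] Fung C C A, Wong K Y M and Wu S 2009 Tracking dynamics of two-dimensional continuous attractor neural networks, arXiv:0910.1520

[10] Fung C C A, Wong K Y M, Wang H and Wu S 2012 *Neural Comput.* **24** 1147 (arXiv:1104.0305)

[11] Fung C C A and Amari S 2015 *Neural Comput.* **27** 507 (arXiv:1502.00127)

[12] Fung C C A and Fukai T 2019 *Phys. Rev. Lett.* **122** 018102 (arXiv:1808.06889)

[13] He S *et al* 2026 CANNs: a toolkit for research on continuous attractor neural networks, arXiv:2606.27783

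[14] Rawat S, Heeger D J and Martiniani S 2024 Unconditional stability of a recurrent neural circuit implementing divisive normalization, arXiv:2409.18946

[15] Lieb E H 1990 *Invent. Math.* **102** 179

[16] Efron B 2011 *J. Am. Stat. Assoc.* **106** 1602

[17] Calvez V, Poyato D and Santambrogio F 2023 Uniform contractivity of the Fisher infinitesimal model with strongly convex selection, preprint

[18] Hairer M and Mattingly J C 2011 Yet another look at Harris' ergodic theorem for Markov chains, in *Seminar on Stochastic Analysis, Random Fields and Applications VI* (Basel: Birkhäuser) p 109

[19] Bansaye V, Cloez B, Gabriel P and Marguet A 2019 A non-conservative Harris ergodic theorem, arXiv:1903.03946
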